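\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\ga}{\bm{\gamma}}
\newcommand{\be}{\bm{\beta}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Characterization of Operator-Like Wavelet Bases of $L_2(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operator-like wavelets are known to form a Riesz basis when the operator admits generalized B-splines, its symbol grows like $\abs{\om}^r$ with $r>d/2$, and the dilation is a multiple of an orthogonal matrix. We replace these assumptions by a necessary and sufficient condition, valid for measurable symbols and all expansive integer matrices. For differential operators, it is a packing and covering property of the sublevel sets of the symbol. We determine all dilations that can be used with symbols of growth $\abs{\om}^r$, and we classify the differential operators in the plane that yield a basis. Ellipticity is not necessary: a skewed heat operator yields a dyadic basis exactly when its slope is badly approximable. For almost every choice of coordinates, however, ellipticity is necessary for a dyadic basis, in every dimension.

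\vspace*{0.25cm}
\noindent
{\bf MSC classes:} 42C40, 42B15, 11H31
\end{abstract}

\section{Introduction}\label{sec:intro}

Spline wavelets can be obtained by differentiating a cardinal interpolant \cite{chui91,micchelli91}. Khalidov, Unser, and Ward \cite{kuw} carried this idea over to a Fourier multiplier operator $\Lop$. On each lattice of a nested sequence generated by a matrix $\mD$, they take the interpolant $\phi$ associated with $\Lop^*\Lop$ and set $\psi=\Lop^*\phi$. The coefficients $\langle f,\psi\rangle=\langle \Lop f,\phi\rangle$ are then smoothed samples of $\Lop f$, which makes the wavelets attractive whenever $\Lop f$ is sparse. Since the wavelets at different scales are not dilates of one another, stability across scales is the central issue. The main theorem of that paper \cite[Theorem 3]{kuw} gives a Riesz basis of $L_2(\R^d)$ under three assumptions. The symbol $\hL$ is a quotient of continuous functions and admits B-splines with $\ell_1$ localization filters; $\abs{\hL(\om)}$ is comparable to $\abs{\om}^r$ at infinity, with $r>d/2$; and $\mD$ is a multiple of an orthogonal matrix.

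Here we determine exactly when the construction gives a Riesz basis, without any of these assumptions. Theorem \ref{th:general} gives a criterion for measurable symbols and finds the best condition number up to a factor of $2\abs{\det\mD}$. Theorem \ref{th:pack}, which settles the question for all constant-coefficient differential operators, makes the criterion geometric: sublevel sets of $\abs{\hL}$ at comparable heights must pack and cover the frequency domain at each fine scale.

Three explicit results follow. First, for symbols comparable to $\abs{\om}^r$ at infinity, one obtains a basis if and only if $r>d/2$ and $\abs{\chi(0)}^{1/\deg\chi}$ is the same for all irreducible factors $\chi$ of the characteristic polynomial of $\mD$ (Theorem \ref{th:elliptic}). We call such matrices balanced; they can be far from isotropic. Second, for every dilation in the plane, we classify the differential operators that give a basis (Theorem \ref{th:plane} and Corollary \ref{cor:dyadic}). The dyadic list contains two non-elliptic families. Third, for balanced dilations in any dimension, a non-elliptic differential operator fails on almost every sampling lattice (Theorem \ref{th:generic}).

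The closest earlier result is that of \cite{kuw}, and our single-scale computation is a measurable version of the Gramian analysis given there, which rests on \cite{deboor93,ron95}. Pre-wavelets for homogeneous elliptic polynomials were studied further by Bacchelli and Rossini \cite{bacchelli21}. Owhadi and Scovel \cite{owhadi17} derive uniform condition numbers for operator-adapted wavelets from inequalities of Poincar\'e and inverse Poincar\'e type, and they allow variable coefficients, which we do not. Holighaus and Koliander \cite{holighaus23} use a badly approximable slope to construct sampling sets for the continuous wavelet transform. The relation between such slopes and lattices without short vectors is classical; see Dani \cite{dani85}.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:mra} sets up the multiresolution spaces without B-splines. In Section \ref{sec:wave}, we prove the general criteria and apply them to symbols of power growth. Section \ref{sec:diff} is devoted to differential operators. Section \ref{sec:discussion} compares the results with earlier ones and gives examples, and the appendix contains two geometric propositions.

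\section{Preliminaries}\label{sec:prelim}

We use the Fourier transform $\widehat f(\om)=\int f(\bm x)e^{-2\pi i\bm x\cdot\om}\,{\rm d}\bm x$. The operator $\Lop$ is given by $\Lop f=(\hL\widehat f)^\vee$, where $\hL$ is measurable, and finite and nonzero almost everywhere. Lebesgue measure is written $\abs{E}$. The constants implicit in $\lesssim$ and $\asymp$ may depend on $\Lop$ and $\mD$, but not on the scale or on other running variables.

Throughout, $\mD$ is an integer matrix whose eigenvalues have modulus greater than $1$. We put $N=\abs{\det\mD}$, $\mB=\mD^T$, and
\begin{equation*}
\Lambda_n:=\mD^{-n}\Z^d,\qquad \Gamma_n:=\mB^n\Z^d,\qquad n\in\Z.
\end{equation*}
These lattices are dual to one another. Fine scales correspond to large $n$; the index in \cite{kuw} is $j=-n$. The lattice $\Gamma_n$ has covolume $N^n$ and index $N$ in $\Gamma_{n-1}$. Since $\mB^{-n}\to0$ as $n\to\infty$, the length of the shortest nonzero vector of $\Gamma_n$ tends to infinity, and $\bigcup_{n\in\Z}\Gamma_n$ is dense.

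\begin{definition}
Let $w:=\abs{\hL}^{-2}$ and
\begin{equation*}
S_n(\om):=\sum_{\ga\in\Gamma_n}w(\om+\ga).
\end{equation*}
We call $S_n(\om)$ the mass of the coset $\om+\Gamma_n$, and we say that $\Lop$ is summable if $S_0<\infty$ almost everywhere.
\end{definition}

If $\ga_1,\dots,\ga_N$ represent $\Gamma_{n-1}/\Gamma_n$, then
\begin{equation}\label{eq:split}
S_{n-1}=\sum_{l=1}^N S_n(\cdot+\ga_l).
\end{equation}
Hence, if one of the functions $S_n$ is finite almost everywhere, they all are.

\begin{definition}
A measurable set $E$ packs with respect to a lattice $\Gamma$ if almost every coset $\om+\Gamma$ has at most one point in $E$. It covers if almost every coset has at least one point in $E$.
\end{definition}

An open set packs exactly when $E-E$ contains no nonzero point of $\Gamma$. We apply these notions to the sublevel sets
\begin{equation*}
E_t:=\{\om\in\R^d:\abs{\hL(\om)}<t\},\qquad t>0.
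\end{equation*}

\begin{definition}
The matrix $\mD$ is balanced if $\abs{\chi(0)}^{1/\deg\chi}=N^{1/d}$ for every monic irreducible factor $\chi\in\mathbb{Q}[z]$ of its characteristic polynomial.
\end{definition}

\section{Multiresolution Analysis}\label{sec:mra}

The spline spaces of $\Lop$ can be described without reference to a generator:
\begin{equation*}
V_n:=\{f\in L_2(\R^d):\hL\widehat f\text{ is $\Gamma_n$-periodic}\}.
\end{equation*}
They are closed, and $V_{n-1}\subseteq V_n$. If $f_1,f_2\in V_n$ and $\widehat f_i=m_i/\hL$, then periodization gives
\begin{equation}\label{eq:inner}
\langle f_1,f_2\rangle=\int_{\R^d/\Gamma_n}m_1\overline{m_2}\,S_n .
\end{equation}
The following proposition is of the type proved in \cite{deboor93}. It shows that summability is forced by the problem.

\begin{proposition}\label{pr:mra}
The space $V_n$ has a Riesz basis $\{\varphi_n(\cdot-\be)\}_{\be\in\Lambda_n}$ if and only if $\Lop$ is summable. In that case, $\bigcup_nV_n$ is dense in $L_2(\R^d)$, and $\bigcap_nV_n=\{0\}$ if and only if $1/\hL\notin L_2(\R^d)$.
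\end{proposition}
\begin{proof}
If $\widehat\varphi_n=m/\hL$ generates a Riesz basis, then $\sum_{\ga\in\Gamma_n}\abs{\widehat\varphi_n(\cdot+\ga)}^2=\abs{m}^2S_n$ is essentially bounded above and away from zero, so $S_n<\infty$ almost everywhere. Conversely, by \eqref{eq:inner}, the choice
\begin{equation}\label{eq:ortho}
\widehat\varphi_n=(N^nS_n)^{-1/2}\hL^{-1}
\end{equation}
generates an orthonormal basis.

For density, let $\widehat f\in L_2$ have compact support, and take $n$ so large that the support packs with respect to $\Gamma_n$. Let $m$ be the $\Gamma_n$-periodization of $\widehat f\hL w/S_n$. A direct computation gives
\begin{equation*}
\norm{\widehat f-m/\hL}_2^2=\int_{\R^d}\abs{\widehat f}^2(1-w/S_n),
\end{equation*}
which tends to zero because $S_n$ decreases to $w$ almost everywhere. Finally, $f\in L_2$ belongs to every $V_n$ exactly when $\hL\widehat f$ is invariant under the dense group $\bigcup_n\Gamma_n$, that is, constant almost everywhere.
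\end{proof}

\section{Operator-Like Wavelets and Riesz Bases}\label{sec:wave}

For a summable operator, the interpolants and wavelets of \cite{kuw} are given by
\begin{equation*}
\widehat\phi_n=N^{-n}\frac{w}{S_n},\qquad
\widehat\psi_n=\overline{\hL}\,\widehat\phi_n=\frac{N^{-n}}{\hL S_n}.
\end{equation*}

\begin{definition}
The pair $(\Lop,\mD)$ is stable from the scale $n_0$ if $\Lop$ is summable and there are constants $\kappa_n>0$ for which
\begin{equation}\label{eq:system}
\{\varphi_{n_0}(\cdot-\be)\}_{\be\in\Lambda_{n_0}}\cup
\bigcup_{n>n_0}\{\kappa_n\psi_n(\cdot-\be)\}_{\be\in\Lambda_n\setminus\Lambda_{n-1}}
\end{equation}
is a Riesz basis of $L_2(\R^d)$. Here $\varphi_{n_0}$ is any generator as in Proposition \ref{pr:mra}. The pair is stable if it is stable from some scale.
\end{definition}

\subsection{A criterion for measurable symbols}

Let $\Lop$ be summable. Arrange the $N$ masses $S_n(\om+\ga_l)$ in \eqref{eq:split} as $s_1(\om)\geq\dots\geq s_N(\om)$, and define
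\begin{equation*}
a_n:=\operatorname*{ess\,inf}s_N=\operatorname*{ess\,inf}S_n,\qquad
b_n:=\operatorname*{ess\,sup}s_2 .
\end{equation*}
Then $a_n\leq b_n$, $a_n<\infty$, and $b_n>0$, so $b_n/a_n\in[1,\infty]$. We write $W_n$ for the orthogonal complement of $V_{n-1}$ in $V_n$. The next lemma adapts \cite[Lemmas 1--3]{kuw}.

\begin{lemma}\label{lem:scale}
The family $\{\psi_n(\cdot-\be)\}_{\be\in\Lambda_n\setminus\Lambda_{n-1}}$ is a Riesz sequence in $L_2(\R^d)$ if and only if $b_n/a_n<\infty$. It is then a Riesz basis of $W_n$, and its optimal bounds $N^{-n}\lambda_n^-$ and $N^{-n}\lambda_n^+$ satisfy
\begin{equation}\label{eq:bounds}
\frac1{Nb_n}\leq\lambda_n^-\leq\frac1{b_n},\qquad
\frac1{2a_n}\leq\lambda_n^+\leq\frac1{a_n}.
\end{equation}
\end{lemma}
\begin{proof}
A series $\tau(\om)=\sum_{\be\in\Lambda_n}c[\be]e^{-2\pi i\be\cdot\om}$ with $c\in\ell_2$ has $c=0$ on $\Lambda_{n-1}$ exactly when
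\begin{equation}\label{eq:zerosum}
\sum_{l=1}^N\tau(\cdot+\ga_l)=0.
\end{equation}
Moreover,
\begin{equation*}
\norm{c}_{\ell_2}^2=N^{-n}\int_{\R^d/\Gamma_n}\abs{\tau}^2,\qquad
\norm{\tau\widehat\psi_n}_2^2=N^{-2n}\int_{\R^d/\Gamma_n}\frac{\abs{\tau}^2}{S_n}.
\end{equation*}
An upper Riesz inequality for finite sums extends to all these series by Fatou's lemma, and a lower one then extends by continuity. On a fundamental domain of $\Gamma_{n-1}$, the vector $(\tau(\om+\ga_l))_l$ can be prescribed freely, subject to \eqref{eq:zerosum}. Therefore $\lambda_n^-$ is the essential infimum of the minimum, and $\lambda_n^+$ the essential supremum of the maximum, of
\begin{equation*}
\sum_{l=1}^N\frac{\abs{u_l}^2}{s_l(\om)}\qquad\text{subject to}\qquad\sum_l\abs{u_l}^2=1,\quad\sum_lu_l=0.
\end{equation*}
The maximum is at most $1/s_N$. Vectors with two nonzero entries show that it is at least $1/(2s_N)$, and that the minimum is at most $1/s_2$. Since $\abs{u_1}^2\leq(N-1)\sum_{l\geq2}\abs{u_l}^2$, we have $\sum_{l\geq2}\abs{u_l}^2\geq1/N$, so the minimum is at least $1/(Ns_2)$. This proves \eqref{eq:bounds} and the first assertion; note that $a_n>0$ implies $\psi_n\in L_2$.

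Every $f\in V_n$ can be written as $\widehat f=\tau\widehat\psi_n$ with $\tau$ measurable and $\Gamma_n$-periodic. By \eqref{eq:inner}, $f$ is orthogonal to $V_{n-1}$ exactly when \eqref{eq:zerosum} holds. If $b_n<\infty$, the pointwise lower bound then shows that $\tau$ is square integrable over a period. Thus the wavelets lie in $W_n$ and span it.
\end{proof}

\begin{theorem}\label{th:general}
Let $\Lop$ be summable. The pair $(\Lop,\mD)$ is stable from the scale $n_0$ if and only if
\begin{equation*}
K:=\sup_{n>n_0}\frac{b_n}{a_n}<\infty .
\end{equation*}
With $\kappa_n=(N^na_n)^{1/2}$ and the generator \eqref{eq:ortho}, the system \eqref{eq:system} has Riesz bounds $1/(NK)$ and $1$. No normalization gives bounds whose ratio is less than $K/2$.

The wavelets of all scales $n\in\Z$ can be normalized to form a Riesz basis of $L_2(\R^d)$ if and only if $\sup_{n\in\Z}b_n/a_n<\infty$ and $1/\hL\notin L_2(\R^d)$.
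\end{theorem}
\begin{proof}
Each scale of a Riesz basis is a Riesz sequence with the same bounds. By Lemma \ref{lem:scale}, the ratio of these bounds is at least $b_n/(2a_n)$, whatever $\kappa_n$ is. Conversely, with the stated normalization, scale $n$ is a Riesz basis of $W_n$ with bounds $a_n/(Nb_n)$ and $1$. All assertions now follow from Proposition \ref{pr:mra} and the orthogonal decompositions
\begin{equation*}
L_2(\R^d)=V_{n_0}\oplus\bigoplus_{n>n_0}W_n=\Big(\bigcap_nV_n\Big)\oplus\bigoplus_{n\in\Z}W_n .\qedhere
\end{equation*}
\end{proof}

\subsection{Packing and covering}

To pass from the masses to the symbol itself, we remove the largest term from each periodization:
\begin{equation*}
R_n(\om):=S_n(\om)-\max_{\ga\in\Gamma_n}w(\om+\ga).
\end{equation*}

\begin{lemma}\label{lem:trim}
For a summable operator,
\begin{equation}\label{eq:trim}
a_n\geq Na_{n+1},\qquad b_{n+1}\leq\norm{R_n}_\infty\leq(N-1)\sum_{i>n}b_i .
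\end{equation}
Suppose that the pair is stable from $n_0$, and put $\sigma_n=(Ka_n)^{-1/2}$. Then $\sigma_n\to\infty$, and for $n\geq n_0$ we have $\norm{R_n}_\infty\leq Ka_n$ and $E_{\sigma_n}$ packs with respect to $\Gamma_n$. In particular, every $E_t$ has finite measure.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:split}. Fix a coset $C_n$ of $\Gamma_n$, outside a null set of cosets, and a point of $C_n$ where $w$ is largest. One of the two heaviest $\Gamma_{n+1}$-cosets in $C_n$ misses this point, which gives $b_{n+1}\leq\norm{R_n}_\infty$.

Next, for $i>n$, let $C_i$ be a heaviest $\Gamma_i$-coset in $C_{i-1}$. The sum of $w$ over $C_{i-1}\setminus C_i$ is at most $(N-1)b_i$. These sets exhaust $C_n$ apart from $\bigcap_iC_i$, which has at most one point. This proves \eqref{eq:trim}.

For a stable pair, it follows that $\norm{R_n}_\infty\leq(N-1)K\sum_{p\geq1}N^{-p}a_n=Ka_n$, and that $a_n\to0$. A coset with two points in $E_{\sigma_n}=\{w>Ka_n\}$ has $R_n>Ka_n$. So $E_{\sigma_n}$ packs, and $\abs{E_{\sigma_n}}\leq N^n$.
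\end{proof}

This lemma also identifies the scales at which a basis can begin.

\begin{proposition}\label{pr:start}
A stable pair is stable from $n_0$ if and only if $E_t$ packs with respect to $\Gamma_{n_0}$ for some $t>0$. If $\abs{\hL}:\R^d\to[0,\infty]$ is continuous and tends to infinity at infinity, this means that no two distinct zeros of $\hL$ are congruent modulo $\Gamma_{n_0}$.
\end{proposition}
\begin{proof}
Necessity is contained in Lemma \ref{lem:trim}. For sufficiency, \eqref{eq:trim} shows that $a_n>0$ for all $n$, so we only need $b_n<\infty$ for each $n>n_0$. Choose $p\geq0$ such that $R_{n+p}$ is bounded. In almost every $\Gamma_{n-1}$-coset, at most one $\Gamma_n$-coset meets $E_t$, and the others have mass at most $N^p(\norm{R_{n+p}}_\infty+t^{-2})$. The last assertion follows by compactness, since the open sets $E_t$ are bounded and their closures decrease to the zero set as $t\to0$.
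\end{proof}

We now consider symbols for which
\begin{equation}\label{eq:growth}
\abs{E_t}\asymp t^\alpha(\log t)^k\qquad(t\to\infty)
\end{equation}
with $\alpha>0$ and $k\geq0$. As explained in Section \ref{sec:diff}, this holds for every polynomial whose sublevel sets have finite measure. The heights
\begin{equation*}
t_n:=(N^nn^{-k})^{1/\alpha},\qquad n\geq1,
\end{equation*}
satisfy $\abs{E_{t_n}}\asymp N^n$ for large $n$, and $t_{n+1}/t_n\to N^{1/\alpha}$.

\begin{theorem}\label{th:pack}
Suppose that \eqref{eq:growth} holds. The pair $(\Lop,\mD)$ is stable if and only if $\alpha<2$ and there are $c,C>0$ such that, for all large $n$,
\begin{equation}\label{eq:packcover}
E_{ct_n}\text{ packs and }E_{Ct_n}\text{ covers with respect to }\Gamma_n .
\end{equation}
In that case, one may take $\kappa_n=N^{n/2}/t_n$ for $n\geq1$.
\end{theorem}
\begin{proof}
For $n\geq1$ and $p\geq0$, we have
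\begin{equation}\label{eq:eps}
N^pt_{n+p}^{-2}\leq\epsilon_p\,t_n^{-2},\qquad\epsilon_p:=N^{p(1-2/\alpha)}(1+p)^{2k/\alpha},
\end{equation}
and $\sum_p\epsilon_p<\infty$ if $\alpha<2$.

Assume $\alpha<2$ and \eqref{eq:packcover}, and let $n$ be large. Covering gives $S_n\geq(Ct_n)^{-2}$. By packing, almost every $\Gamma_n$-coset has at most $N^p$ points in $E_{ct_{n+p}}$, for every $p\geq0$. Thus at most one of its points lies in $E_{ct_n}$, and the sum of $w$ over the remaining points is at most
\begin{equation*}
\sum_{p\geq0}N^{p+1}(ct_{n+p})^{-2}\lesssim t_n^{-2}.
\end{equation*}
Hence $\Lop$ is summable and $\norm{R_n}_\infty\lesssim t_n^{-2}$. By \eqref{eq:trim}, $t_n^{-2}\lesssim a_n\leq b_n\lesssim t_n^{-2}$ for large $n$, and Theorem \ref{th:general} applies.

Conversely, let the pair be stable, and put
\begin{equation*}
T(t):=\int_{\R^d\setminus E_t}w=2\int_t^\infty(\abs{E_u}-\abs{E_t})\,u^{-3}\,{\rm d}u .
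\end{equation*}
On almost every $\Gamma_n$-coset, the sum of $w$ outside $E_{\sigma_n}$ is at most $R_n+\sigma_n^{-2}\leq2\sigma_n^{-2}$. So $T(\sigma_n)<\infty$. By \eqref{eq:growth}, this forces $\alpha<2$, and then $T(t)\lesssim t^{-2}\abs{E_t}$ for large $t$.

Since $E_{\sigma_n}$ packs, the cosets that miss it form a subset of $\R^d/\Gamma_n$ of measure $N^n-\abs{E_{\sigma_n}}$. Almost all of them have mass at least $a_n$, and therefore
\begin{equation*}
a_n(N^n-\abs{E_{\sigma_n}})\leq T(\sigma_n)\lesssim a_n\abs{E_{\sigma_n}}.
\end{equation*}
It follows that $\abs{E_{\sigma_n}}\asymp N^n$. Hence $\sigma_n\asymp t_n$ and $a_n\asymp t_n^{-2}$, and the packing condition holds.

To obtain covering, use \eqref{eq:eps} to fix $p$ such that $N^pKa_{n+p}\leq a_n/2$ for all large $n$. Splitting a $\Gamma_n$-coset into $N^p$ cosets of $\Gamma_{n+p}$ and applying Lemma \ref{lem:trim} to each, we find that almost everywhere
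\begin{equation*}
a_n\leq S_n(\om)\leq N^pKa_{n+p}+N^p\max_{\ga\in\Gamma_n}w(\om+\ga).
\end{equation*}
Thus almost every coset has a point where $w\geq a_n/(2N^p)\gtrsim t_n^{-2}$.
\end{proof}

\subsection{Symbols of power growth}

When the sublevel sets are essentially boxes, covering follows from packing, and the criterion becomes arithmetic.

\begin{theorem}\label{th:box}
Let $x_1,\dots,x_d$ be independent real linear forms, let $r_1,\dots,r_d>0$, and put
\begin{equation*}
\rho(\om):=\max_i\abs{x_i(\om)}^{r_i},\qquad\alpha:=\sum_i1/r_i .
\end{equation*}
Suppose that $\abs{\hL}\asymp\rho$ outside a bounded set. Then $(\Lop,\mD)$ is stable if and only if $\alpha<2$ and
\begin{equation}\label{eq:lattice}
\rho(\ga)\gtrsim N^{n/\alpha}\qquad\text{for all }n\geq0\text{ and }\ga\in\Gamma_n\setminus\{\bm0\}.
\end{equation}
One may take $\kappa_n=N^{n(1/2-1/\alpha)}$.
\end{theorem}
\begin{proof}
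The box $\Pi_t=\{\rho<t\}$ has volume proportional to $t^\alpha$. There is a constant $C_0$ such that, for large $t$, the set $E_t$ lies in $\Pi_{C_0t}$ and contains a translate of $\Pi_{t/C_0}$; the translate is chosen to avoid the exceptional bounded set. So \eqref{eq:growth} holds with $k=0$, and we may replace $E_t$ by $\Pi_t$ in \eqref{eq:packcover}. The packing condition is then equivalent to \eqref{eq:lattice}.

If \eqref{eq:lattice} holds, the first successive minimum of $\Gamma_n$ with respect to $\Pi_{t_n}$ is bounded below. By Minkowski's second theorem \cite{cassels}, the product of the $d$ minima is at most $2^dN^n/\abs{\Pi_{t_n}}\lesssim1$. Hence the last minimum is bounded above. A fixed dilate of $\Pi_{t_n}$ therefore contains a parallelepiped spanned by $d$ independent vectors of $\Gamma_n$, and so it covers.
\end{proof}

For $\rho(\om)\asymp\abs{\om}^r$, we have $\alpha=d/r$, and \eqref{eq:lattice} says that $\abs{\ga}\gtrsim N^{n/d}$. Proposition \ref{pr:balanced} in the appendix shows that this characterizes the balanced matrices, which proves the following theorem.

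\begin{theorem}\label{th:elliptic}
Let $\hL$ be measurable, with $\abs{\hL(\om)}\asymp\abs{\om}^r$ for large $\abs{\om}$, where $r>0$. Then $(\Lop,\mD)$ is stable if and only if $r>d/2$ and $\mD$ is balanced. One may take $\kappa_n=N^{n(1/2-r/d)}$.
\end{theorem}

\section{Classification of Differential Operators}\label{sec:diff}

In this section, $\hL=P$ is a polynomial of degree $m\geq1$ with complex coefficients, and we write $(P,\mD)$ for the pair. Recall that $P$ is elliptic if its homogeneous part of degree $m$ has no real zero other than the origin. Equivalently, $1+\abs{P}\asymp1+\abs{\om}^m$. Besides the Tarski--Seidenberg theorem and semialgebraic choice \cite{bcr}, we use three known facts.

\begin{enumerate}[(F1)]
\item The volume of the fibers of a semialgebraic family, where finite, is a polynomial in globally subanalytic functions of the parameter and their logarithms \cite{clr}. In one variable, such functions have convergent Puiseux expansions at infinity. So if all $\abs{E_t}$ are finite, then \eqref{eq:growth} holds. Here $\alpha>0$ because $E_t$ contains a ball of radius $\gtrsim t^{1/m}$ for large $t$.
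\item The open set $E_t$ is connected for large $t$. Indeed, by Hardt's theorem \cite[Section 9.3]{bcr}, $\abs{P}$ is a trivial fibration over some half-line $[u,\infty)$. Hence $\{\abs{P}\leq u\}$ is a deformation retract both of $\R^d$ and of $E_t$, for $t>u$.
\item If $F$ is a subset of positive measure of a convex body $\Pi$, then
\begin{equation*}
\sup_\Pi\abs{P}\leq(4d\abs{\Pi}/\abs{F})^m\sup_F\abs{P}.
\end{equation*}
This is the Remez inequality of Brudnyi and Ganzburg \cite{bg}, applied to $\abs{P}^2$.
\end{enumerate}

By Lemma \ref{lem:trim} and (F1), either some $E_t$ has infinite measure and the pair is not stable, or Theorem \ref{th:pack} applies. We thus have a necessary and sufficient condition for every differential operator, and we now work out what it means for $P$.

\subsection{Operators in the plane}

The main step is to show that a sublevel set that packs is confined to a bounded number of lattice strips, even though it need not be convex.

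\begin{lemma}\label{lem:flat}
Let $d=2$. There is a constant $C_0$, depending only on $P$, with the following property. If $E_t$ is connected, contains $\bm0$, and packs with respect to a lattice $\Gamma$, then there is a nonzero linear form $\ell$ with $\ell(\Gamma)\subseteq\Z$ and $\abs{\ell}\leq C_0$ on $E_t$.
\end{lemma}
\begin{proof}
Let $H\subset E_t$ be compact. By Proposition \ref{pr:paths}, there is an invertible matrix $\mA$ such that $H\subseteq\mA[-1,1]^2$ and such that the set
\begin{equation*}
G:=\{\bm u\in[-1,1]^2:\abs{P(\mA\bm u)}<t\}
\end{equation*}
satisfies $\abs{G-G}\geq1$. The sets $G-G\subseteq[-2,2]^2$ form a semialgebraic family with parameters $\mA$ and $t$. Each therefore has its boundary in an algebraic curve whose degree is bounded in terms of $P$. Such a curve meets $O(1/\epsilon)$ squares of an $\epsilon$-grid in $[-2,2]^2$. For a fixed small $\epsilon$, some square must then meet $G-G$ and miss its boundary. Consequently, $G-G$ contains a disk that avoids the origin and has radius $\delta=\delta(P)>0$. By packing, this disk has no point of the lattice $\mA^{-1}\Gamma$.

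Let $\bm v$ be a shortest nonzero vector of this lattice, and let $h\geq\frac{\sqrt3}2\abs{\bm v}$ be the spacing of the lattice lines parallel to $\bm v$. Every point is within $\frac12(h^2+\abs{\bm v}^2)^{1/2}<h$ of the lattice, so $h\geq\delta$. A linear form of norm $1/h$ that vanishes at $\bm v$ is integral on $\mA^{-1}\Gamma$. Composing it with $\mA^{-1}$ gives a form that is integral on $\Gamma$ and bounded by $C_0=\sqrt2/\delta$ on $H$.

Finally, exhaust $E_t$ by increasing compact sets $H$ that contain a fixed disk. Only finitely many forms can occur, so one of them works for all of $E_t$.
\end{proof}

We call linear coordinates $(x,y)$ on the frequency plane integral if they map $\Z^2$ onto $\Z^2$. In such coordinates, we define positive integers $X_n$ and $Y_n$, for $n\geq0$, by
\begin{equation*}
x(\Gamma_n)=X_n\Z,\qquad\Gamma_n\cap\{x=0\}=\{0\}\times Y_n\Z .
\end{equation*}
Then $X_nY_n=N^n$.

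\begin{theorem}\label{th:plane}
Let $d=2$. The pair $(P,\mD)$ is stable if and only if there are linear coordinates $(x,y)$, a real polynomial $f$, and positive integers $r,s$, not both $1$, such that
\begin{equation}\label{eq:normal}
1+\abs{P}\asymp1+\abs{x}^r+\abs{y-f(x)}^s\qquad\text{on }\R^2,
\end{equation}
and one of the following holds:
\begin{enumerate}[(i)]
\item $f=0$, and \eqref{eq:lattice} holds with $\rho=\max(\abs{x}^r,\abs{y}^s)$ and $\alpha=1/r+1/s$;
\item the coordinates are integral, and $X_n^r\asymp Y_n^s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under \eqref{eq:normal}, we have $\abs{E_t}\asymp t^\alpha$ with $\alpha=1/r+1/s$, and $\alpha<2$ means that $(r,s)\neq(1,1)$. Sufficiency of (i) follows from Theorem \ref{th:box}. Under (ii), $X_n^r\asymp Y_n^s\asymp t_n$. The set
\begin{equation*}
\{-X_n/2\leq x<X_n/2,\ -Y_n/2\leq y-f(x)<Y_n/2\}
\end{equation*}
is a fundamental domain of $\Gamma_n$, as one sees by reducing first $x$ and then $y$. For suitable $c,C$ and large $n$, it contains $E_{ct_n}$ and lies in $E_{Ct_n}$. So Theorem \ref{th:pack} gives stability.

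Now let the pair be stable. For large $n$, the sets $F_n:=E_{ct_n}$ of Theorem \ref{th:pack} are increasing, connected, and contain the origin, and $\abs{F_n}\asymp N^n$. Lemma \ref{lem:flat} provides nonzero forms $\ell_n$, integral on $\Gamma_n$, with $\abs{\ell_n}\leq C_0$ on $F_n$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $\ell_n$ and $\ell_{n+1}$ are independent for infinitely many $n$.}
Both forms are integral on $\Gamma_{n+1}$, so for these $n$ their determinant has modulus at least $N^{-n-1}$. Hence $F_n$ lies in a parallelogram, and thus in an ellipse, that is centered at the origin and has area $\lesssim\abs{F_n}$. By (F3), there is $C_1\geq2$ such that, for an unbounded set of $t$, some centered ellipse $\Sigma_t$ satisfies
\begin{equation}\label{eq:ellipse}
E_t\subseteq\Sigma_t\subseteq E_{C_1t}.
\end{equation}
The set of all $t$ with this property is semialgebraic, so it contains a half-line. Choose $\Sigma_t$ semialgebraically in $t$. Its semi-axes are then comparable to powers of $t$, and they are $\gtrsim t^{1/m}$. We write these powers as $t^{1/r}$ and $t^{1/s}$, with real $r\geq s>0$.

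Suppose that $r>s$. Since $\Sigma_t\subseteq\Sigma_{C_1t}$, the angle between the major axes of these two ellipses is $O(t^{1/r-1/s})$. Along $t=C_1^i$, these bounds form a convergent geometric series. So the major axes converge to a line, with error $O(t^{1/r-1/s})$. Choose orthonormal coordinates in which this line is $x=0$. If $r=s$, choose any coordinates. In either case, for large $t=C_1^i$, the ellipse $\Sigma_t$ lies between two fixed dilates of the box $\{\abs{x}\leq t^{1/r},\abs{y}\leq t^{1/s}\}$.

Now \eqref{eq:ellipse} gives \eqref{eq:normal} with $f=0$. Restricting $P$ to the axes shows that $r$ and $s$ are integers, and Theorem \ref{th:box} gives (i).

\medskip
\noindent\emph{Case 2: the forms $\ell_n$ are proportional for all large $n$.}
They are rational, so they are multiples of a primitive integer form $x$, which we complete to integral coordinates. Since $\ell_n$ is a nonzero integer multiple of $x/X_n$,
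\begin{equation}\label{eq:strip}
F_n\subseteq\{\abs{x}\leq C_0X_n\}.
\end{equation}
In particular, $X_n\to\infty$. By packing, every vertical section of $F_n$ has measure at most $Y_n$. Since $\abs{F_n}\asymp X_nY_n$, there is $\xi_n$ with $\abs{\xi_n}\asymp X_n$ such that the section at $x=\xi_n$ has measure $\gtrsim Y_n$.

Write $P=\sum_{i=0}^sp_i(x)y^i$ with $p_s\neq0$. We have $s\geq1$ because $\abs{F_n}<\infty$. The section at $x=0$ contains an interval of length $\gtrsim t_n^{1/s}$, so $t_n\lesssim Y_n^s$. For large $n$, the polynomial $P(\xi_n,\cdot)$ has $s$ complex roots $z_1,\dots,z_s$. The section at $\xi_n$ contains a point $\eta_n$ at distance $\gtrsim Y_n$ from all of them. Therefore
\begin{equation*}
\abs{p_s(\xi_n)}Y_n^s\lesssim\abs{p_s(\xi_n)}\prod_{i=1}^s\abs{\eta_n-z_i}<ct_n\lesssim Y_n^s .
\end{equation*}
As $\abs{\xi_n}\to\infty$, the polynomial $p_s$ is constant. It also follows that $t_n\asymp Y_n^s$ and that $\abs{\eta_n-z_i}\lesssim Y_n$ for every $i$.

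The real part of the mean of the roots of $P(x,\cdot)$ is now a polynomial,
\begin{equation*}
f(x):=-\operatorname{Re}\frac{p_{s-1}(x)}{s\,p_s}.
\end{equation*}
Put $Q(x,y):=P(x,y+f(x))=\sum_iq_i(x)y^i$, so that $q_s=p_s$. The roots of $Q(\xi_n,\cdot)$ are $O(Y_n)$, and hence $\abs{q_i(\xi_n)}\lesssim Y_n^{s-i}$. The $q_i$ are fixed polynomials and $\abs{\xi_n}\asymp X_n\to\infty$, so the same bounds hold for all $\abs{x}\leq C_0X_n$. Together with \eqref{eq:strip}, they give constants $C_2,C_3$ such that
\begin{equation}\label{eq:Qbox}
\{\abs{Q}<ct_n\}\subseteq\{\abs{x}\leq C_0X_n,\ \abs{y}\leq C_2Y_n\}\subseteq\{\abs{Q}<C_3t_n\}
\end{equation}
for all large $n$. On the line $y=0$, this shows that $Q(\cdot,0)$ has degree $r\geq1$ and that $X_n^r\asymp t_n\asymp Y_n^s$. Since $t_{n+1}\asymp t_n$, the inclusions \eqref{eq:Qbox} yield $1+\abs{Q}\asymp1+\abs{x}^r+\abs{y}^s$. This proves \eqref{eq:normal} and (ii). Finally, $(r,s)\neq(1,1)$ because $\alpha<2$.
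\end{proof}

For dyadic and quincunx sampling, the list is particularly simple. Recall that the line $x=0$ has badly approximable slope if $\abs{\bm k}\abs{x(\bm k)}\gtrsim1$ for all $\bm k\in\Z^2\setminus\{\bm0\}$. Equivalently, the slope is irrational and its continued fraction has bounded partial quotients.

\begin{corollary}\label{cor:dyadic}
Let $d=2$, and suppose that a positive power of $\mD$ is a multiple of the identity. Then $(P,\mD)$ is stable if and only if one of the following holds:
\begin{enumerate}[(a)]
\item in some integral coordinates, $P=Q(x,y-f(x))$, where $Q$ is elliptic of degree at least $2$ and $f$ is a real polynomial;
\item in some linear coordinates, $1+\abs{P}\asymp1+\abs{x}^r+\abs{y}^s$ with integers $r>s\geq1$, and the line $x=0$ has badly approximable slope.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\Gamma_n=N^{n/2}\Z^2$ whenever $n$ is a multiple of a fixed positive integer. Since the lattices are nested, it suffices to test (i) and (ii) for these $n$. Condition (ii) reduces to $r=s$, which is (a). Condition (i) with $r=s$ describes elliptic polynomials, which are included in (a).

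In the remaining case of (i), we may assume that $r>s$. With $M=N^{n(r-s)/(2r+2s)}$, condition \eqref{eq:lattice} reads
\begin{equation*}
\max\big(M\abs{x(\bm k)},\,M^{-1}\abs{y(\bm k)}\big)\gtrsim1,\qquad\bm k\in\Z^2\setminus\{\bm0\},
\end{equation*}
where $M\geq1$ runs through a geometric sequence. We conclude as in \cite{dani85}. Taking $M$ comparable to a large fixed multiple of $\abs{\bm k}$ gives $\abs{\bm k}\abs{x(\bm k)}\gtrsim1$. Conversely, if the maximum is at most $\epsilon$, then $\abs{\bm k}\abs{x(\bm k)}\lesssim\epsilon^2$.
\end{proof}

\subsection{Generic sampling lattices}

The non-elliptic operators in Corollary \ref{cor:dyadic} are in special position relative to the lattice. This is unavoidable in every dimension. Changing the sampling lattice amounts to replacing $P$ by $P\circ g$ for a linear map $g$, and we have the following dichotomy.

\begin{theorem}\label{th:generic}
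Let $d\geq2$, and let $\mD$ be balanced. If $P$ is elliptic of degree $m>d/2$, then $(P\circ g,\mD)$ is stable for every $g\in\SL_d(\R)$. Otherwise, it is stable only for $g$ in a set of Haar measure zero.
\end{theorem}

The proof takes place in the space $\SL_d(\R)/\SL_d(\Z)$ of lattices of covolume $1$, with its invariant probability measure $\mu$. We use three results about this space. By Mahler's criterion \cite{cassels}, the lattices with no nonzero vector shorter than a given $\epsilon>0$ form a compact set. By a theorem of Athreya and Margulis \cite[Theorem 2.2]{am}, the lattices that miss a measurable set $U\subseteq\R^d$ have measure at most $C_d/\abs{U}$. By the Howe--Moore theorem \cite{hm}, $\mu(\mathcal Y\cap g_n\mathcal Z)\to\mu(\mathcal Y)\mu(\mathcal Z)$ for measurable $\mathcal Y,\mathcal Z$ whenever $g_n\to\infty$ in $\SL_d(\R)$.

\begin{proof}
Theorem \ref{th:elliptic} settles the elliptic case, so let $P$ be non-elliptic. The sublevel sets of $P\circ g$ are $g^{-1}E_t$, and their measures do not depend on $g$. We may assume that they are finite. For $c>0$ and $n_1\geq1$, put $F_n=E_{ct_n}$, and consider the closed set of those $g$ for which $F_n$ packs with respect to $g\Gamma_n$ for all $n\geq n_1$. By Theorem \ref{th:pack}, countably many of these sets contain all stable $g$. Suppose that one of them has a compact subset $G$ of positive Haar measure.

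By Proposition \ref{pr:balanced} and Mahler's criterion, $\Gamma_n=N^{n/d}h_n\Z^d$ with $h_n$ bounded in $\SL_d(\R)$. From now on, $n$ is large and runs through a subsequence along which $h_n\to h$. Put
\begin{equation*}
\mathcal Y_n:=\{gh_n\Z^d:g\in G\},\qquad\mathcal Y:=\{gh\Z^d:g\in G\}.
\end{equation*}
Then $\mu(\mathcal Y)>0$. Also $\mu(\mathcal Y\setminus\mathcal Y_n)\to0$, since the Haar measure of $Gh\setminus Gh_n$ tends to zero. The lattices in $\mathcal Y_n$ miss $N^{-n/d}(F_n-F_n)\setminus\{\bm0\}$, so the theorem of Athreya and Margulis gives
\begin{equation}\label{eq:doubling}
\abs{F_n-F_n}\lesssim N^n\asymp\abs{F_n}.
\end{equation}

Since $P$ is not elliptic, its restriction to some line through the origin has degree less than $m$. Hence there are points $\bm z_n\in F_n$ with $\abs{\bm z_n}/t_n^{1/m}\to\infty$. Apply Proposition \ref{pr:paths} to a compact subset of $F_n$ that contains $\bm z_n$ and has measure at least $\abs{F_n}/2$. By \eqref{eq:doubling}, this subset lies in a parallelepiped of volume $\asymp N^n$, which we write as
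\begin{equation*}
\Pi_n=\delta_ng_n[-1,1]^d,\qquad g_n\in\SL_d(\R),\quad\delta_n\asymp N^{n/d}.
\end{equation*}
By (F3), $\abs{P}\lesssim t_n$ on $\Pi_n$. If $g_n$ were bounded along a subsequence, then $\Pi_n$ would lie between two balls of radius $\asymp\delta_n$, and we would get $\abs{\bm z_n}\lesssim\delta_n\lesssim t_n^{1/m}$. Therefore $g_n\to\infty$.

The bound on $\abs{P}$ also shows that $\Pi_n\subseteq F_{n+p}$ for a fixed $p$. Thus, for $g\in G$, the set $\Pi_n$ contains no nonzero point of $g\Gamma_{n+p}$, which includes $N^pg\Gamma_n$. So there is $\epsilon>0$ such that no lattice in $g_n^{-1}\mathcal Y_n$ has a nonzero vector shorter than $\epsilon$. Let $\mathcal Z$ be the nonempty open set of lattices that do have such a vector. Then
\begin{equation*}
\mu(\mathcal Y\cap g_n\mathcal Z)\leq\mu(\mathcal Y\setminus\mathcal Y_n)\to0,
\end{equation*}
which contradicts the Howe--Moore theorem.
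\end{proof}

\section{Discussion and Examples}\label{sec:discussion}

We close by relating the results to the earlier theorem and by giving bases that lie outside its scope.

\subsection{Connection to previous constructions}

The generalized B-splines of \cite{kuw}, when they exist, are generators of the spaces $V_n$ in the sense of Proposition \ref{pr:mra}. A matrix whose eigenvalues have a common modulus is balanced. So Theorem \ref{th:elliptic} contains \cite[Theorem 3]{kuw}, with the same normalization, and Proposition \ref{pr:start} gives the exact range of coarsest scales.

It is remarked in \cite{kuw} that the Riesz bounds would depend on the scale for general dilation matrices. For symbols of growth $\abs{\om}^r$ with $r>d/2$, Theorem \ref{th:elliptic} shows that uniform bounds are lost precisely for the unbalanced ones. Among
\begin{equation*}
\begin{pmatrix}2&1\\0&2\end{pmatrix},\qquad
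\begin{pmatrix}3&1\\1&2\end{pmatrix},\qquad
\begin{pmatrix}2&0\\0&3\end{pmatrix},
\end{equation*}
the first two give Riesz bases for the Laplacian and for Mat\'ern operators of order $r>1$, although the first is not diagonalizable and the second has eigenvalues $(5\pm\sqrt5)/2$. The third gives no basis, however the wavelets are normalized. Every expansive matrix with irreducible characteristic polynomial is balanced, and this includes all those for which $N$ is prime.

\subsection{Symbols of critical order}

Let $\mD$ be balanced, and let $\abs{\hL(\om)}\asymp\abs{\om}^{d/2}(\log\abs{\om})^s$ at infinity, with $s>1/2$. The lattices $N^{-n/d}\Gamma_n$ lie in a compact set. So a coset of $\Gamma_n$ has at most one point within $cN^{n/d}$ of the origin, and $O(N^p)$ points within $N^{(n+p)/d}$ for $p\geq0$. For $p$ above a fixed bound, it has $\asymp N^p$ points between the radii $N^{(n+p)/d}$ and $N^{(n+p+1)/d}$. Hence, for large $n$,
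\begin{equation*}
R_n\lesssim N^{-n}\sum_{p\geq0}(n+p)^{-2s}\asymp N^{-n}n^{1-2s}\lesssim S_n .
\end{equation*}
By Theorem \ref{th:general} and \eqref{eq:trim}, the pair is stable, with $\kappa_n=n^{1/2-s}$ at fine scales.

\subsection{Heat operators and other non-elliptic examples}

Let $d=2$ and $\mD=2\mathbf I$. The symbol
\begin{equation*}
P_\theta(\om)=(\omega_1-\theta\omega_2)^2+i\omega_2
\end{equation*}
describes a heat operator in skewed coordinates. By Theorem \ref{th:box} and the computation in Corollary \ref{cor:dyadic}, it gives a Riesz basis if and only if $\theta$ is badly approximable. Thus $\theta=\sqrt2$ gives a basis, while $\theta=e$ and all rational $\theta$ do not. The symbol $\omega_1^2+(\omega_2-\omega_1^2)^2$ gives a basis by Corollary \ref{cor:dyadic}(a), although it grows like $\abs{\om}^4$ along one axis and only like $\abs{\om}$ along a parabola. None of these operators is spline-admissible in the sense of \cite{kuw}.

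The ordinary heat operator $P_0$ is stable for $\mD=\operatorname{diag}(2,4)$. So is $P_0\circ g$ whenever $g_{11}\neq0$. Indeed, \eqref{eq:lattice} asks for $\rho(\ga)\gtrsim4^n$ at $\ga=(2^nk_1,4^nk_2)\neq\bm0$. This follows from $\abs{g\ga}\gtrsim4^n$ if $k_2\neq0$, and from $\rho(\ga)\geq g_{11}^24^n$ if $k_2=0$. Hence the assumption that $\mD$ is balanced cannot be removed from Theorem \ref{th:generic}.

For $d\geq3$ and a fixed lattice, Theorem \ref{th:pack} remains an exact criterion, but we have not reduced it to a list of normal forms as in Theorem \ref{th:plane}. Our proof of Lemma \ref{lem:flat} uses the fact that the difference of two curves can have interior, and this is special to the plane.

\appendix
\renewcommand\thesection{Appendix \Alph{section}}

\section{Short Vectors and Difference Sets}

The first proposition rests on the classical norm argument from algebraic number theory.

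\begin{proposition}\label{pr:balanced}
The bound $\abs{\mB^n\bm k}\gtrsim N^{n/d}$ holds for all $n\geq0$ and $\bm k\in\Z^d\setminus\{\bm0\}$ if and only if $\mD$ is balanced.
\end{proposition}
\begin{proof}
Let $\mD$ be balanced, and take a maximal chain $\{\bm0\}=U_0\subset\dots\subset U_q=\mathbb Q^d$ of rational $\mB$-invariant subspaces. Identify the image of $U_i\cap\Z^d$ in $U_i/U_{i-1}$ with $\Z^e$, where $e$ depends on $i$. On this quotient, $\mB$ acts by an integer matrix $\mB_i$ with no nontrivial rational invariant subspace. Its characteristic polynomial is therefore irreducible, so $\abs{\det\mB_i}=N^{e/d}$. The form
\begin{equation*}
\Phi(\bm v):=\det(\bm v,\mB_i\bm v,\dots,\mB_i^{e-1}\bm v)
\end{equation*}
is homogeneous of degree $e$ and takes nonzero integer values on $\Z^e\setminus\{\bm0\}$. Given $\bm k\neq\bm0$, choose $i$ with $\bm k\in U_i\setminus U_{i-1}$, and let $\bm v$ be its image. Then
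\begin{equation*}
\abs{\mB^n\bm k}^e\gtrsim\abs{\mB_i^n\bm v}^e\gtrsim\abs{\Phi(\mB_i^n\bm v)}=\abs{\det\mB_i}^n\abs{\Phi(\bm v)}\geq N^{ne/d}.
\end{equation*}

Now let $\mD$ be unbalanced. Counted with multiplicity, the numbers $\abs{\chi(0)}$ have product $N$ and the degrees have sum $d$. So some factor $\chi$, of degree $e$, has $\abs{\chi(0)}^{1/e}<N^{1/d}$. A nonzero rational vector in $\ker\chi(\mB)$ generates an invariant rational subspace $U$ of dimension $e$, on which $\mB$ has characteristic polynomial $\chi$. The lattice $\mB^n(U\cap\Z^d)$ has covolume proportional to $\abs{\chi(0)}^n$ in its span. By Minkowski's theorem, it has a nonzero vector of length $\lesssim\abs{\chi(0)}^{n/e}=o(N^{n/d})$.
\end{proof}

The second proposition combines a degree argument with the Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{taovu}. We use the latter in the following form: if $X\subset\Z^d$ is finite and nonempty and $\#(X-X)\leq M\,\#X$, then the $d$-fold sum $X+\dots+X$ has at most $M^d\,\#X$ elements.

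\begin{proposition}\label{pr:paths}
Let $E\subseteq\R^d$ be open and connected, with $\bm0\in E$, and let $H\subset E$ be compact. There are a compact set $F$ of positive measure and an invertible matrix $\mA$ such that $H\subseteq F\subseteq E\cap\mA[-1,1]^d$ and
\begin{equation*}
\abs{\det\mA}\leq d^d\,\abs{F-F}^d/\abs{F}^{d-1}.
\end{equation*}
If $d=2$, then also $\abs{\det\mA}\leq\abs{F-F}$.
\end{proposition}
\begin{proof}
Cover $H\cup\{\bm0\}$ by finitely many closed balls in $E$ and join them by paths in $E$. This gives a compact, path-connected set $F$. Choose $\bm p_1,\dots,\bm p_d\in F$ so that $\mA=(\bm p_1,\dots,\bm p_d)$ has the largest possible $\abs{\det\mA}$. By Cramer's rule, $F\subseteq\mA[-1,1]^d$.

Let $\zeta_i:[0,1]\to F$ be a path from $\bm0$ to $\bm p_i$. For any choice of signs, the map $\bm u\mapsto\sum_i\pm\zeta_i(u_i)$ induces a continuous map from $\R^d/\Z^d$ to $\R^d/\mA\Z^d$. Straightening the paths deforms it into a homeomorphism. It therefore has degree $\pm1$ and is surjective. Hence
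\begin{equation*}
\abs{\det\mA}\leq\abs{F\pm F\pm\dots\pm F}\qquad(d\text{ terms}),
\end{equation*}
which proves the assertion for $d=2$.

For the general bound, let $X$ be the set of $\bm k\in\Z^d$ such that $\epsilon(\bm k+[0,1]^d)$ meets $F$. By compactness, $\epsilon^d\#X\to\abs{F}$ and $\limsup\epsilon^d\#(X-X)\leq\abs{F-F}$ as $\epsilon\to0$. Since $\abs{F+\dots+F}\leq(d\epsilon)^d\,\#(X+\dots+X)$, the Pl\"unnecke--Ruzsa inequality completes the proof.
\end{proof}

\end{document}
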